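\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\HH}[1]{\Hilb_{S[#1]}^{h_{r,#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A determinant that detects reducibility\\ of multigraded Hilbert schemes of points}
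\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma\'ndziuk determined when the multigraded Hilbert scheme of $r$ general points in a product of projective spaces is irreducible. We give a short proof of his classification. One argument covers all the reducible cases: the determinant of multiplication by a variable is nonzero at the ideal of general points, but by Nakayama's lemma it vanishes identically near an explicit monomial ideal.
\end{abstract}

\section{Introduction}

Border apolarity \cite[Thm.~3.15]{BB21} describes the $r$-th secant variety of a smooth projective toric variety $X$ through limits of ideals of $r$ points of $X$. These limits form one irreducible component of a multigraded Hilbert scheme. If there is no other component, they can be recognized by their Hilbert function alone. For products of projective spaces, which govern the border rank of tensors and polynomials, Ma\'ndziuk \cite{Man23} found all cases in which this happens. He deduced the answer from several criteria for membership in the distinguished component. Here we prove it directly.

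\subsection{Notation}\label{sub:notation}

We work over $\CC$ and keep the notation of \cite{Man23}. Let $S[X]$ be the Cox ring of $X$, graded by $\Pic(X)$, and put $h_{r,X}(D)=\min\{r,\dim S[X]_D\}$. By \cite[Thm.~1.1, Cor.~1.2]{HS04} there is a projective scheme $\HH{X}$ whose points over a scheme $T$ are the homogeneous ideal sheaves in $S[X]\otimes\OO_T$ with quotient locally free of rank $h_{r,X}(D)$ in each degree $D$. We write $\mathcal{A}$ for the universal quotient algebra.

For $p=(p_1,\ldots,p_r)\in X^r$ let $I(p)$ be the ideal generated by the forms vanishing at all the $p_i$. In a fixed degree, evaluation at $p$ has maximal rank on an open subset of $X^r$. Choosing the points one at a time shows that this subset is nonempty. There are countably many degrees, so the set $X^r_{gen}$ of those $p$ for which $[I(p)]\in\HH{X}$ is dense in $X^r$. The closure of $\{[I(p)]\mid p\in X^r_{gen}\}$ is denoted by $\Slip_{r,X}$.

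Outside the appendix, $X=\PP^{n_1}\times\cdots\times\PP^{n_d}$ with all $n_i\geq 1$, and $S=S[X]$ is graded by $\ZZ^d$ with standard basis $\ee_1,\ldots,\ee_d$. For each $i$ we single out a variable $x_i$ of degree $\ee_i$, and we choose a second variable $y$ of degree $\ee_1$. The remaining variables are called \emph{$z$-variables}. They generate the ideal $P$ of a line in $X$. Put $J=P+(y^r)$. The monomials of degree $\vv\in\NN^d$ outside $J$ form the set
\[
\mathcal{B}_\vv=\{\,y^j x_1^{v_1-j}x_2^{v_2}\cdots x_d^{v_d}\mid 0\leq j\leq \min\{v_1,r-1\}\,\}.
\]

\subsection{Main result}

The two smallest reducible cases already show the pattern that we use.

\begin{example}\label{ex:small}
For $X=\PP^2$ and $r=4$, the ideal $(y^4,zx_1,zy,z^3)$ lies outside $\Slip_{r,X}$ by \cite[Prop.~1.2]{Man20}. For $X=\PP^1\times\PP^1$ and $r=2$, so does $(y^2,zx_1,zy,zx_2)$ by \cite[Ex.~5.10]{Man23}. Both ideals are contained in $J$. Both omit $z^2$, a monomial in $P^2$ whose degree has first coordinate $r-2$.
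\end{example}

We show that a monomial ideal with these two properties forces reducibility (Section~\ref{sec:determinant}), and that one exists in every case not listed in the following theorem (Section~\ref{sec:ideal}).

\begin{theorem}[{\cite[Thms.~1.7 and~6.2]{Man23}}]\label{thm:main}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_d}$ and $r\geq 1$. Then $\HH{X}$ is irreducible exactly in these cases:
\begin{enumerate}
\item $r=1$;
\item $X=\PP^1$;
\item $X$ is a projective space and $r\leq 3$.
\end{enumerate}
\end{theorem}

The proof does not use the criteria of \cite{Man23}. Since the fibration and embedding criteria are of interest on their own, Appendix~\ref{app} gives a short, separate proof of both.

\subsection{Relation to earlier work}

\subsubsection{The original proof}
In \cite{Man23} reducibility is obtained in four steps.
\begin{itemize}
\item Projective spaces are handled by \cite[Thm.~2.7]{Man20}, which rests on a regularity bound for powers of ideals and a computation of the Hilbert function of $S/I^2$.
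\item The case of $\PP^1\times\PP^1$ with $r\geq4$ is reduced to that theorem by an embedding in $\PP^{2r+1}$.
\item Two factors with $r\in\{2,3\}$ are treated by a tangent space criterion and computations of $\operatorname{Hom}$ spaces.
\item The other products follow by lifting ideals along projections.
\end{itemize}
Lemma~\ref{lem:ideal} and Proposition~\ref{prop:determinant} replace all four steps, together with their input from \cite{Man20}. The only result they quote is the existence of $\HH{X}$. Even the fact that $\Slip_{r,X}$ is a component is not needed.

\subsubsection{Ideas taken from elsewhere}
Our ideal is a uniform version of those in \cite[Ex.~2.9, Prop.~4.3]{Man23}. For $X=\PP^n$, the role of $P^2$ in degree $r-2$ was discovered in \cite[Thm.~2.7]{Man20}. Jelisiejew and Ma\'ndziuk \cite{JM22} recovered that theorem from obstruction theory, and the strategy of showing that all deformations of an ideal stay nonsaturated is theirs. Our contribution is to carry it out with one determinant and a count of degrees of polynomials in $y$, in a way that does not depend on the number of factors. The irreducible cases follow the idea of \cite[Prop.~4.5]{Man23}. For recent tests on products that use tangent spaces and squares of ideals, see \cite{Man26}.

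\section{A monomial ideal supported on a line}\label{sec:ideal}

\begin{lemma}\label{lem:ideal}
Suppose that $d\geq2$ and $r\geq2$, or that $d=1$, $n_1\geq2$ and $r\geq4$. Then there is a monomial ideal $I\subseteq J$ with $[I]\in\HH{X}$, and a monomial $M\in P^2\setminus I$ of degree $\uu=(r-2,2,\ldots,2)$.
\end{lemma}

\begin{proof}
Fix a lexicographic order in which the $z$-variables are the largest variables. List the monomials of degree $\vv$ by writing first those of $\mathcal{B}_\vv$, and then those of $J$ in decreasing order. Let $I_\vv$ be the span of the monomials in positions greater than $r$. It has codimension $h_{r,X}(\vv)$ in $S_\vv$, and it lies in $J$ because $\#\mathcal{B}_\vv\leq r$.

The position of a monomial $N\in J_\vv$ is
\[
\min\{v_1+1,r\}+\#\{\text{monomials } N'\in J_\vv \mid N'\geq N\}.
\]
Neither summand decreases when $N$ is multiplied by a variable. Hence $I=\bigoplus_\vv I_\vv$ is an ideal.

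Let $M$ be the lexicographically largest monomial of degree $\uu$. If $d\geq2$, it is divisible by the square of a $z$-variable of degree $\ee_2$. If $d=1$, it is the $(r-2)$-th power of a $z$-variable, and $r-2\geq 2$. In both cases $M\in P^2\subseteq J$. Its position is $(r-1)+1=r$, so $M\notin I$.
\end{proof}

\section{Determinant criterion}\label{sec:determinant}

\begin{proposition}\label{prop:determinant}
Let $I\subseteq J$ be a monomial ideal with $[I]\in\HH{X}$. Suppose that some monomial $M\in P^2\setminus I$ has degree $\uu$ with $u_1=r-2$. Then $\mathcal{A}_\uu$ and $\mathcal{A}_{\uu+\ee_1}$ have rank $r$, and the determinant $\delta$ of the multiplication map
\[
x_1\colon\mathcal{A}_\uu\to\mathcal{A}_{\uu+\ee_1}
\]
has the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{it:nonzero} it is nonzero at some point of $\HH{X}$;
\item\label{it:zero} it vanishes on an open neighbourhood of $[I]$.
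\end{enumerate}
In particular, $\HH{X}$ has two disjoint nonempty open subsets, so it is reducible.
\end{proposition}

\begin{proof}
At most $r$ monomials of degree $\vv$ lie outside $I$, and they include $\mathcal{B}_\vv$. So they are exactly $\mathcal{B}_\vv$ when $v_1\geq r-1$, and exactly $\mathcal{B}_\uu\cup\{M\}$ when $\vv=\uu$. This gives the claim about the ranks.

For \ref{it:nonzero}, take $p\in X^r_{gen}$ such that $x_1$ vanishes at none of the $p_i$. Then $x_1$ is a nonzerodivisor on $S/I(p)$, so $\delta$ is nonzero at $[I(p)]$.

For \ref{it:zero}, let $(\OO,\mm)$ be the local ring of $\HH{X}$ at $[I]$ and let $A$ be the stalk of $\mathcal{A}$, so that $A/\mm A=S/I$. We have to show that $\delta=0$ in $\OO$. By Nakayama's lemma, the monomials of degree $\vv$ outside $I$ form a basis of the free $\OO$-module $A_\vv$. Consider the ring
\[
R=A/(x_1-1,\ldots,x_d-1).
\]
As an $\OO$-module, it is the direct limit of the $A_\vv$ under multiplication by the $x_i$. For $v_1\geq r-1$, multiplication by $x_i$ takes the basis $\mathcal{B}_\vv$ onto the basis $\mathcal{B}_{\vv+\ee_i}$. Thus $A_\vv\to R$ is an isomorphism for such $\vv$, and $R$ is free with basis $1,y,\ldots,y^{r-1}$. For $F\in A$ let $\lambda(F)\in\OO$ be the coefficient of $y^{r-1}$ in the image of $F$ in $R$.

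The composition of $x_1\colon A_\uu\to A_{\uu+\ee_1}$ with $A_{\uu+\ee_1}\cong R$ sends the basis $\mathcal{B}_\uu\cup\{M\}$ to $1,y,\ldots,y^{r-2},M$. So in these bases $\delta=\lambda(M)$, and $\lambda(A_\uu)=\delta\OO$. A monomial of degree $\uu$ other than $M$ lies in $\mathcal{B}_\uu$ or in $I$. In the first case $\lambda$ vanishes on it, and in the second its class lies in $\mm A_\uu$. Therefore
\begin{equation}\label{eq:small}
\lambda(N)\in\mm\delta\quad\text{for every monomial $N\neq M$ of degree $\uu$.}
\end{equation}

Now pass to $R/\mm\delta R$. Each of its elements is represented by a unique polynomial in $y$ of degree less than $r$ with coefficients in $\OO/\mm\delta$. Write $M=M_1M_2$ with monomials $M_1,M_2\in P$, and let $a_i$ be the first coordinate of $\deg M_i$. Then $a_1+a_2=r-2$. We claim that the polynomial representing $M_i$ has degree at most $a_i$.

Suppose that it has degree $k>a_i$ and leading coefficient $c\neq0$. The monomial $y^{r-1-k}M_i$ has degree at most $\uu$ in every coordinate, because $r-1-k+a_i\leq r-2$ and $M_i$ divides $M$. Multiplying it by powers of $x_1,\ldots,x_d$, we get a monomial $N$ of degree $\uu$ with $\lambda(N)\equiv c$ modulo $\mm\delta$. We have $N\neq M$, since $N$ has smaller degree in the $z$-variables. This contradicts \eqref{eq:small} and proves the claim.

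It follows that $M=M_1M_2$ is represented by a polynomial of degree at most $r-2$. In other words, $\delta=\lambda(M)\in\mm\delta$. Since $\OO$ is local, $\delta=0$.
\end{proof}

\section{A surjection from the Hilbert scheme of points}\label{sec:surjection}

Let $\mathcal{H}ilb_r(X)$ be the Hilbert scheme of subschemes of $X$ of length $r$. We use two classical facts. First, $\mathcal{H}ilb_r(\PP^2)$ is irreducible \cite{Fog68}; we need this only for $r=3$. Second, for a subscheme $Z\subseteq\PP^n$ of length $r$, the restriction map $S_k\to H^0(\OO_Z(k))$ is surjective when $k\geq r-1$. Indeed, the quotient of $S/I(Z)$ by a general linear form is a standard graded algebra of length $r$, so it vanishes in degrees at least $r$.

\begin{lemma}\label{lem:irreducible}
The scheme $\HH{X}$ is irreducible if $r=1$, if $X=\PP^1$, or if $(X,r)=(\PP^2,3)$.
\end{lemma}

\begin{proof}
Call a degree $\vv$ \emph{large} if $\dim S_\vv>r$. If $\vv$ is large, then so is each $\vv+\ee_i$. In all three cases, $S_\vv\to H^0(\OO_Z(\vv))$ is surjective for every large $\vv$ and every $Z\subseteq X$ of length $r$. This is clear for $r=1$, and otherwise it is the second fact above. As $Z$ varies, these maps form surjections of vector bundles on $\mathcal{H}ilb_r(X)$. Their kernels, together with zero in the other degrees, form a family of ideals. It defines a morphism
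\[
\mathcal{H}ilb_r(X)\to\HH{X},\qquad [Z]\mapsto\Big[\bigoplus_{\vv\text{ large}}I(Z)_\vv\Big].
\]

Any $[I]\in\HH{X}$ defines a subscheme $Z$ of length $r$, and $I\subseteq I(Z)$. Comparing dimensions gives $I_\vv=I(Z)_\vv$ for large $\vv$ and $I_\vv=0$ otherwise. So the morphism is surjective. Its source is $X$, $\PP^r$ or $\mathcal{H}ilb_3(\PP^2)$, respectively, and each of these is irreducible.
\end{proof}

\section{The classification for products of projective spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs $(X,r)$ not listed in the theorem are exactly those of Lemma~\ref{lem:ideal}. For them $\HH{X}$ is reducible by Proposition~\ref{prop:determinant}.

Among the listed pairs, Lemma~\ref{lem:irreducible} leaves only $X=\PP^n$ with $r\in\{2,3\}$ and $n\geq r$. Write $S=\CC[\alpha_0,\ldots,\alpha_n]$ and $S[\PP^{r-1}]=\CC[\alpha_0,\ldots,\alpha_{r-1}]$. Both $h_{r,\PP^n}$ and $h_{r,\PP^{r-1}}$ equal $(1,r,r,\ldots)$, so there is a morphism
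\[
\GL_{n+1}\times\HH{\PP^{r-1}}\to\HH{\PP^n},\qquad (g,[K])\mapsto\big[g\cdot\big(KS+(\alpha_r,\ldots,\alpha_n)\big)\big].
\]
It is surjective, because every ideal in the target contains $n+1-r$ independent linear forms. Its source is irreducible by Lemma~\ref{lem:irreducible}, and hence so is its target.
\end{proof}

\appendix
\section{The fibration and embedding criteria}\label{app}

This appendix plays no part in the proof of Theorem~\ref{thm:main}. Let $f\colon X\to Y$ be a morphism of smooth projective toric varieties. View $S[Y]$ as $\bigoplus_D H^0(Y,D)$, where $D$ runs through the tensor products of powers of line bundles forming a basis of $\Pic(Y)$, and view $S[X]$ likewise. After identifying the pullbacks of the basis bundles with their representatives on $X$, pullback of sections is a ring homomorphism $\varphi\colon S[Y]\to S[X]$.

\begin{theorem}\label{thm:maps}
Suppose that for every $D\in\Pic(Y)$ the map $\varphi\colon S[Y]_D\to S[X]_{f^*D}$ is surjective and $h_{r,Y}(D)=h_{r,X}(f^*D)$. Then $[I]\mapsto[\varphi^{-1}(I)]$ is a morphism $\pi\colon\HH{X}\to\HH{Y}$, and $\pi(\Slip_{r,X})\subseteq\Slip_{r,Y}$. Equality holds if $f$ is surjective.
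\end{theorem}

\begin{proof}
If $f^*D=0$, then $D$ and $-D$ are both effective by hypothesis, so $D=0$. Hence preimages of homogeneous ideals are homogeneous. As in \cite[Prop.~2.1]{Man23}, the surjections from $S[Y]_D\otimes\OO_{\Hilb}$ onto $\mathcal{A}_{f^*D}$ form a family of quotients with Hilbert function $h_{r,Y}$, which defines $\pi$. The pullback of a section vanishes at $p_i$ exactly when the section vanishes at $f(p_i)$. So $\pi([I(p)])=[I(f^r(p))]$ for $p\in X^r_{gen}$, where $f^r\colon X^r\to Y^r$ is the product map. This gives the inclusion.

Let $f$ be surjective. By the construction in \cite[\S\S2--3]{HS04}, there is a finite set $\mathcal{D}$ of degrees such that $[K]\mapsto(K_D)_{D\in\mathcal{D}}$ is a closed embedding of $\HH{Y}$ in a product $G$ of Grassmannians. Let $V\supseteq Y^r_{gen}$ be the open subset of $Y^r$ on which evaluation has maximal rank in all degrees from $\mathcal{D}$. Taking kernels gives a morphism $\psi\colon V\to G$. The set $\pi(\Slip_{r,X})$ is closed in $G$, because $\Slip_{r,X}$ is projective. Its preimage under $\psi$ contains the dense set $f^r(X^r_{gen})$, so it is all of $V$. Thus $\pi(\Slip_{r,X})$ contains $[I(q)]$ for every $q\in Y^r_{gen}$, and therefore contains $\Slip_{r,Y}$.
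\end{proof}

If $f_*\OO_X\cong\OO_Y$, then $f$ is surjective and, by the projection formula, $\varphi$ is bijective in each degree. This gives \cite[Thms.~1.2 and~2.6]{Man23}.

For \cite[Thms.~1.4 and~2.8]{Man23}, let $f\colon X\to\PP^k$ be given by the complete linear system of the line bundle $L$ considered there. We may assume that $L$ is nontrivial, as otherwise the target of $\pi$ is a point. Hypothesis (iii) of \cite[Thm.~2.8]{Man23} says that $L$ is base point free, and hypotheses (i) and (ii) give the two assumptions of Theorem~\ref{thm:maps}.

\begin{thebibliography}{Man26}

\bibitem[BB21]{BB21}
W.~Buczy\'nska and J.~Buczy\'nski, \emph{Apolarity, border rank, and multigraded Hilbert scheme}, Duke Math. J. \textbf{170} (2021), 3659--3702.

\bibitem[Fog68]{Fog68}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[HS04]{HS04}
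M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[JM22]{JM22}
J.~Jelisiejew and T.~Ma\'ndziuk, \emph{Limits of saturated ideals}, arXiv:2210.13579.

\bibitem[Man20]{Man20}
T.~Ma\'ndziuk, \emph{Identifying limits of ideals of points in the case of projective space}, arXiv:2011.14692.

\bibitem[Man23]{Man23}
T.~Ma\'ndziuk, \emph{Limits of ideals of points in a toric variety}, arXiv:2306.08104.

\bibitem[Man26]{Man26}
T.~Ma\'ndziuk, \emph{Border rank lower bounds beyond weak border apolarity}, arXiv:2609.12121.

\end{thebibliography}

\end{document}
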